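\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}

\title{Reduced Boundary Conditions for Relaxation Systems with
Characteristic Boundaries of Type II:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear hyperbolic relaxation systems in a half-space whose
boundary is characteristic only for the equilibrium system. Zhou and Yong
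proved that the Generalized Kreiss Condition yields a reduced boundary
condition which is free of the zero-speed modes and satisfies the Uniform
Kreiss Condition. Their proof computes the limit of a stable subspace by
matrix transformations and analytic perturbation theory. We obtain the same
theorem by inserting one explicit test function into an energy estimate and
counting dimensions. The same estimate gives their error bound of order
$\epsilon^{1/2}$ for the three-scale expansion.
\end{abstract}

\noindent\textbf{Keywords:}
{\small hyperbolic relaxation system, reduced boundary condition,
characteristic boundary, Kreiss condition, trace estimate}

\medskip
\noindent\textbf{AMS subject classification:} {\small 35L50, 35B25}

\section{Introduction}\label{sec1}

This paper concerns boundary conditions, in the half-space $x_1>0$, for
linear relaxation systems with constant coefficients
\begin{equation}\label{system}
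 U_t+\sum_{j=1}^d A_jU_{x_j}=\frac{QU}{\epsilon}.
\end{equation}
The unknown $U$ has $n$ components and $\epsilon>0$ is the relaxation time.
Linearized moment systems and discrete-velocity models of kinetic theory are
typical examples. Under Yong's structural stability condition \cite{Y1}, the
limit $\epsilon\to0$ is governed by a smaller hyperbolic system, the
equilibrium system. Boundary layers absorb part of the boundary data given
for \eqref{system}. The problem is to find the remaining part, called the
reduced boundary condition, and to show that it is well-posed.

Yong \cite{Y2} solved this problem for boundaries that are characteristic for
neither system. To this end he introduced the Generalized Kreiss Condition
(GKC), a strengthening of the Uniform Kreiss Condition (UKC) of \cite{Kr}.
Zhou and Yong then treated boundaries that are characteristic only for the
relaxation system (type I, \cite{ZY1}), only for the equilibrium system
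(type II, \cite{ZY2}), and for both \cite{ZY3}. The main theorem for type II,
\cite[Theorem 4.5]{ZY2}, states that under the GKC the reduced boundary
condition does not involve the zero-speed modes and satisfies the UKC of
Majda and Osher \cite{MO}.

The proof in \cite{ZY2} computes the stable subspace in the GKC as the
stiffness parameter $\eta$ tends to infinity. It uses a normal form for
$A_1$, a chain of similarity transformations, two analytic block
diagonalizations (in $1/\eta$ and in $1/\sqrt\eta$), a matrix square root,
and inequalities for Gram determinants. The later paper \cite{ZY3} adapts the
same expansions, and we know of no other proof.

Here we prove the theorem, with the same hypotheses and the same reduced
boundary condition, without any of these tools. After one integration by
parts, the GKC bounds the boundary value of an \emph{arbitrary} function by
its boundary data and its residual, uniformly in $\eta$
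(Lemma~\ref{lem:trace}). So there is no need to find the exact decaying
solutions for large $\eta$. It suffices to write down functions with small
residual, and a sum of three exponentials will do (Lemma~\ref{lem:test}). A
count of eigenvalues (Lemma~\ref{lem:count}) shows that there are enough of
them.

Three features keep the argument short.
(1) The test function need not solve the parabolic equation that governs the
layer of width $\sqrt\epsilon$.
(2) The uniformity in the UKC is inherited from the trace estimate, so the
limit $\eta\to\infty$ is taken at one frequency at a time.
(3) The trace estimate also yields the error bound
\cite[Theorem 5.3]{ZY2}, so one lemma serves for both results.

Several ingredients come from earlier work. Letting $\eta\to\infty$, and
defining the reduced condition by annihilating the layers, are ideas of
\cite{Y2}. The three scales were used by Xin and Xu \cite{XX} for the
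Jin--Xin model. The trace estimate rests on a comparison with a dissipative
boundary condition, as in Gustafsson, Kreiss and Oliger \cite{GKO} and
Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ}. It is a
fixed-frequency form of Lemmas 5.1 and 5.2 of \cite{ZY2}, which are used
there only for the error bound. The number of decaying layer modes is known
from \cite[Proposition 3.3]{ZY2} and, for discrete-velocity models, from
Bobylev and Bernhoff \cite{BB}. We need only a lower bound, which follows
from the standard eigenvalue-crossing argument for symmetric pencils. Our
contribution is to deduce the UKC from the trace estimate by means of a test
function. For applications of this theory to interfaces and networks, see
\cite{HLZ,KZ}.

Section \ref{sec2} fixes the hypotheses, and Section \ref{sec3} describes the
boundary layers. The main theorem is proved in Section \ref{sec4} and the
error bound in Section \ref{sec5}. The Appendix contains the proof of a
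classical lemma on stable subspaces.

\section{Preliminaries}\label{sec2}

We study \eqref{system} for $t>0$, $x_1>0$ and
$\hat x=(x_2,\dots,x_d)\in\R^{d-1}$, with the boundary condition
\begin{equation}\label{bc}
 BU(t,0,\hat x)=b(t,\hat x).
\end{equation}
We work in the normal form adopted throughout \cite{ZY2}: the $A_j$ are real
symmetric, and
\[
 Q=\operatorname{diag}(0,S),\qquad S=S^*\le -sI_r,\qquad s>0,
\]
with $S$ real. (The structural stability condition, with a symmetrizer $A_0$
such that $A_0Q$ is symmetric, gives this form after a linear change of
unknowns.) The star denotes the conjugate transpose, and $|\cdot|$ the
Euclidean norm or the associated operator norm. We split vectors and matrices
like $Q$:
\[
 U=\col uv,\quad
 A_1=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^*&A_{22}\end{pmatrix},\quad
 A_j=\begin{pmatrix}A_{j11}&A_{j12}\\A_{j12}^*&A_{j22}\end{pmatrix},\quad
 B=(B_u,B_v).
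\]
In running text we write $U=(u,v)$. The matrix $A_1$ is assumed invertible,
with $n^+$ positive eigenvalues, and $B$ is a real $n^+\times n$ matrix. The
equilibrium system is
\begin{equation}\label{equil}
 \bar u_t+A_{11}\bar u_{x_1}+\sum_{j=2}^dA_{j11}\bar u_{x_j}=0.
\end{equation}
Let $A_{11}$ have $n_1^+$ positive and $n_1^o$ zero eigenvalues. Type II
means $n_1^o>0$, although the proofs also allow $n_1^o=0$. Fix a real
orthogonal matrix $(P_1,P_0)$ such that $A_{11}P_0=0$ and
$A_{11}P_1=P_1\Lambda_1$, with $\Lambda_1$ diagonal and invertible.

We now pass to Fourier--Laplace variables, writing $x$ for $x_1$ and a prime
for $d/dx$. For $\re\xi>0$, $\omega\in\R^{d-1}$ and $\eta\ge0$, set
\[
 D=\xi I_n+i\sum_{j=2}^d\omega_jA_j,\qquad
 M=M(\xi,\omega,\eta)=A_1^{-1}(\eta Q-D).
\]
With $\eta=1/\epsilon$, the system \eqref{system} becomes $\cP U=0$, where
\[
 \cP U:=A_1U'+DU-\eta QU=A_1(U'-MU).
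\]
The equilibrium system becomes
\begin{equation}\label{equilode}
 A_{11}u'+\bar Du=0,\qquad
 \bar D=\xi I_{n-r}+i\sum_{j=2}^d\omega_jA_{j11}.
\end{equation}
Put $D_{kl}=P_k^*\bar DP_l$ for $k,l=0,1$. The block $D_{00}$ is invertible
because its Hermitian part is $(\re\xi)I$. In terms of $w=P_1^*u$, equation
\eqref{equilode} is therefore equivalent to
\begin{equation}\label{M1ode}
 P_0^*u=-D_{00}^{-1}D_{01}w,\qquad w'=M_1w,
\end{equation}
where
\[
 M_1=M_1(\xi,\omega)
 =-\Lambda_1^{-1}\big(D_{11}-D_{10}D_{00}^{-1}D_{01}\big).
\]

For a square matrix $X$, let $E^S(X)$ be the sum of the generalized
eigenspaces for the eigenvalues with negative real part. A right-stable
matrix of $X$ is a matrix whose columns form a basis of $E^S(X)$. The next
fact, a version of Hersh's lemma \cite{He}, is proved in the Appendix.

\begin{lemma}\label{lem:hersh}
The matrix $M$ has no eigenvalue on the imaginary axis, and $U^*A_1U>0$ for
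every nonzero $U\in E^S(M)$. Moreover, $\dim E^S(M)=n^+$ and
$\dim E^S(M_1)=n_1^+$.
\end{lemma}

\noindent\textbf{Generalized Kreiss Condition \cite{Y2}.}
For some $c_K>0$, right-stable matrices $R_M^S$ of $M(\xi,\omega,\eta)$
satisfy
\[
 |\det(BR_M^S)|\ge c_K\sqrt{\det(R_M^{S*}R_M^S)}
\]
whenever $\re\xi>0$, $\omega\in\R^{d-1}$ and $\eta\ge0$.

\medskip
Such conditions can be stated without determinants. Let $\Gamma$ have
$k\ge1$ rows, let $R$ have $k$ independent columns, and let $\sigma$ be the
minimum of $|\Gamma U|$ over the unit vectors $U$ in the range of $R$. Then
\begin{equation}\label{sv}
 \sigma^k\le\frac{|\det(\Gamma R)|}{\sqrt{\det(R^*R)}}
 \le\sigma|\Gamma|^{k-1}.
\end{equation}
Indeed, the quotient depends only on the range of $R$, and when $R^*R=I$ it
is the product of the singular values of $\Gamma R$. (For $k=0$ a Kreiss
condition is vacuous.) Thus the GKC says that
\begin{equation}\label{gkc}
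 |BU|\ge c_0|U|\qquad\text{for all }U\in E^S(M),
\end{equation}
with $c_0>0$ independent of $(\xi,\omega,\eta)$.

Our standing assumptions are the normal form, the invertibility of $A_1$, and
the GKC.

\section{Asymptotic expansion}\label{sec3}

\subsection{Equations for the coefficients}\label{sec31}

This subsection explains where the reduced boundary condition comes from; its
equations are not used in any proof before Section \ref{sec5}. With
$y=x_1/\epsilon$ and $z=x_1/\sqrt\epsilon$, the expansion of \cite{XX,ZY2} is
\begin{equation}\label{ansatz}
 U_\epsilon=\bar U(t,x_1,\hat x)+\Phi_0(t,y,\hat x)+\Phi_1(t,z,\hat x)
 +\sqrt\epsilon\,\Phi_2(t,z,\hat x).
\end{equation}
Here $\bar U=(\bar u,0)$, and $\bar u$ solves \eqref{equil}. The layers
$\Phi_k=(\mu_k,\nu_k)$ vanish as $y,z\to\infty$ and satisfy
\begin{gather}
 A_1\partial_y\Phi_0=Q\Phi_0,\qquad \nu_1=0,\qquad
 A_1\partial_z\Phi_1=Q\Phi_2,\label{layers}\\
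 \partial_t\mu_1+\sum_{j=2}^dA_{j11}\partial_{x_j}\mu_1
 +A_{11}\partial_z\mu_2+A_{12}\partial_z\nu_2=0.\label{layers2}
\end{gather}
The boundary condition is imposed at leading order:
\begin{equation}\label{match}
 B(\bar U+\Phi_0+\Phi_1)(t,0,\hat x)=b(t,\hat x).
\end{equation}
By \eqref{layers} and the decay at infinity, $\Phi_0$ takes its values in
$E^S(A_1^{-1}Q)$, and $A_{11}\mu_1=0$. The reduced boundary condition is what
remains of \eqref{match} when these two layers are eliminated.

\subsection{Boundary values of the layers}

Accordingly, we define three subspaces of $\CC^n$:
\[
 \cK=E^S(A_1^{-1}Q),\qquad \cZ=\ker A_{11}\times\{0\},\qquad \cN=\cZ+\cK.
\]
They are independent of $(\xi,\omega,\eta)$ and invariant under complex
conjugation. Write $Jw=(P_1w,0)$. The space $\operatorname{ran}J\oplus\cZ$ is
the kernel of $A_1^{-1}Q$, so it meets $\cK$ only at $0$. Hence the sum
$\operatorname{ran}J\oplus\cZ\oplus\cK$ is direct, and there is a constant
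$\theta>0$ such that
\begin{equation}\label{angle}
 |Jw+Y|\ge\theta|w|\qquad\text{for all $w$ and all $Y\in\cN$}.
\end{equation}

\begin{lemma}\label{lem:count}
We have $\dim\cK\ge n^+-n_1^+-n_1^o$, and hence $\dim\cN\ge n^+-n_1^+$.
\end{lemma}

\begin{proof}
Let $\lambda_1(\tau)\ge\dots\ge\lambda_n(\tau)$ be the eigenvalues of the
symmetric matrix $A_1+\tau Q$. They are continuous in $\tau\ge0$. Consider
the vectors $U=(u,v)$ with $u\in E^S(A_{11})$ and $v$ arbitrary. They form a
subspace of codimension $m=n_1^++n_1^o$, on which
\[
 U^*(A_1+\tau Q)U\le-c|u|^2+2|A_{12}||u||v|+(|A_{22}|-s\tau)|v|^2
\]
for some $c>0$. For large $\tau$ the right side is negative unless $U=0$, so
$\lambda_k(\tau)<0$ for $k>m$. On the other hand, $\lambda_k(0)>0$ for
$k\le n^+$. For each $k$ with $m<k\le n^+$ we can thus choose $\tau_k>0$ with
$\lambda_k(\tau_k)=0$.

If a number $\tau$ occurs $l$ times among the $\tau_k$, then
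$\ker(A_1+\tau Q)$ has dimension at least $l$. This kernel is the eigenspace
of $A_1^{-1}Q$ for the eigenvalue $-1/\tau<0$. These eigenspaces are
independent and lie in $\cK$, so $\dim\cK\ge n^+-m$.
\end{proof}

\section{Reduced boundary conditions}\label{sec4}

In this section $\|\cdot\|$ is the norm of $L^2(\R^+)$.

\subsection{A trace estimate}

We first extend \eqref{gkc} from decaying solutions to arbitrary functions.
The relaxation term allows a large residual in the last $r$ equations.

\begin{lemma}\label{lem:trace}
There is a constant $\kappa>0$ with the following property. If $\re\xi>0$,
$\omega\in\R^{d-1}$, $\eta>0$, $V\in H^1(\R^+;\CC^n)$ and $\cP V=(f,g)$, then
\begin{equation}\label{trace}
 |V(0)|^2\le\kappa^2\Big(|BV(0)|^2+\frac{\|f\|^2}{\re\xi}
 +\frac{\|g\|^2}{\eta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The space $E^S(A_1)$ has dimension $n-n^+$, and on it $U^*A_1U\le-a|U|^2$
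with $a=|A_1^{-1}|^{-1}$. By Lemma \ref{lem:hersh} it is therefore a
complement of $E^S(M)$. Write
\[
 V(0)=U_0+W_0,\qquad U_0\in E^S(M),\quad W_0\in E^S(A_1).
\]
The function $W=(u,v)=V-e^{xM}U_0$ belongs to $H^1$ and satisfies
$\cP W=(f,g)$ and $W(0)=W_0$. Integrating $2\re(W^*\cP W)$ over $\R^+$ gives
\[
 -W_0^*A_1W_0+2\re\xi\,\|W\|^2+2s\eta\|v\|^2
 \le2\|u\|\|f\|+2\|v\|\|g\|.
\]
By Young's inequality,
\[
 a|W_0|^2\le\frac{\|f\|^2}{2\re\xi}+\frac{\|g\|^2}{2s\eta}.
\]
By \eqref{gkc} we also have $c_0|U_0|\le|BU_0|\le|BV(0)|+|B||W_0|$. These two
bounds give \eqref{trace}, with $\kappa$ depending only on $a$, $s$, $c_0$
and $|B|$.
\end{proof}

\subsection{The test function}

\begin{lemma}\label{lem:test}
For all $\re\xi>0$ and $\omega\in\R^{d-1}$,
\[
 |V_0|\le\kappa|BV_0|\qquad
 \text{for every }V_0\in JE^S(M_1(\xi,\omega))\oplus\cN.
\]
\end{lemma}

\begin{proof}
Fix $\xi$, $\omega$ and $V_0\in Jw_0+\cN$, where $w_0\in E^S(M_1)$. By
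\eqref{M1ode}, equation \eqref{equilode} has an exponentially decaying
solution $u$ with $P_1^*u(0)=w_0$. Since $(u(0),0)-Jw_0\in\cZ$, we can write
\[
 V_0=\col{u(0)}0+\col p0+q,\qquad A_{11}p=0,\quad q\in\cK.
\]
The function $\psi(y)=\exp(yA_1^{-1}Q)\,q$ also decays exponentially. Define
\[
 V(x)=\col{u(x)}0+e^{-\sqrt\eta\,x}\col p0+\psi(\eta x).
\]
Then $V\in H^1$ and $V(0)=V_0$ for every $\eta>0$. Using \eqref{equilode},
$A_{11}p=0$ and $A_1\psi'=Q\psi$, we find
\[
 \col fg=\cP V=\col0{g_0(x)}
 +e^{-\sqrt\eta\,x}\left[D\col p0-\sqrt\eta\col0{A_{12}^*p}\right]
 +D\psi(\eta x),
\]
where $g_0=A_{12}^*u'+i\sum_{j\ge2}\omega_jA_{j12}^*u\in L^2$ does not depend
on $\eta$. Now $\|e^{-\sqrt\eta\,x}\|^2=\frac12\eta^{-1/2}$ and
$\|\psi(\eta\,\cdot)\|^2=\eta^{-1}\|\psi\|^2$. Hence, as $\eta\to\infty$,
\[
 \|f\|^2=O(\eta^{-1/2}),\qquad \|g\|^2=O(\eta^{1/2}).
\]
Lemma \ref{lem:trace} gives $|V_0|^2\le\kappa^2|BV_0|^2+O(\eta^{-1/2})$, and
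we let $\eta\to\infty$. The remainder depends on $(\xi,\omega,V_0)$, but
$\kappa$ does not.
\end{proof}

\subsection{Main result}

We can now prove the theorem of Zhou and Yong.

\begin{theorem}\label{thm:main}
Let the assumptions of Section \ref{sec2} hold.

{\rm(i)} We have $\dim\cN=n^+-n_1^+$. For all $\re\xi>0$ and
$\omega\in\R^{d-1}$, the matrix $B$ maps $JE^S(M_1(\xi,\omega))\oplus\cN$
bijectively onto $\CC^{n^+}$.

{\rm(ii)} There is a constant real $n_1^+\times n^+$ matrix $B_o$ of full
rank with $\ker B_o=B\cN$. The reduced boundary condition
\begin{equation}\label{rbc}
 B_oB_u\bar u(t,0,\hat x)=B_ob(t,\hat x)
\end{equation}
satisfies $B_oB_uP_0=0$ and the Uniform Kreiss Condition for \eqref{equil}.
That is, there is $c>0$ such that
\begin{equation}\label{ukc}
 |\det(B_oB_uP_1R)|\ge c\sqrt{\det(R^*R)}
\end{equation}
for all $\re\xi>0$, $\omega\in\R^{d-1}$ and every right-stable matrix $R$ of
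$M_1(\xi,\omega)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:test}, $B$ maps $JE^S(M_1)\oplus\cN$ injectively into
$\CC^{n^+}$. By Lemmas \ref{lem:hersh} and \ref{lem:count}, the first space
has dimension $n_1^++\dim\cN\ge n^+$. This proves (i).

It follows that $(B\cN)^\perp$ has dimension $n_1^+$. This space is invariant
under conjugation, so it has a real orthonormal basis, which we take as the
rows of $B_o$. Then $\ker B_o=B\cN$, and $B_oB_uP_0=0$ because
$\cZ\subset\cN$. Moreover, $|B_o\beta|$ is the distance from $\beta$ to
$B\cN$. For $w\in E^S(M_1)$, Lemma \ref{lem:test} and \eqref{angle} therefore
give
\[
 |B_oB_uP_1w|=\min_{Y\in\cN}|B(Jw+Y)|
 \ge\frac1\kappa\min_{Y\in\cN}|Jw+Y|\ge\frac\theta\kappa|w|.
\]
By \eqref{sv}, this yields \eqref{ukc} with $c=(\theta/\kappa)^{n_1^+}$.
\end{proof}

\begin{remark}
The kernel determines $B_o$ up to an invertible left factor, which affects
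only the value of $c$. In \cite[(4.20)]{ZY2}, $B_o$ is chosen to annihilate
the images under $B$ of explicit bases of $\cZ$ and $\cK$. So \eqref{rbc} is
the reduced boundary condition of that paper, and part {\rm(ii)} is its
Theorem 4.5. Part {\rm(i)} at $(\xi,\omega)=(1,0)$ is a restatement of its
Lemma 4.6. Part {\rm(i)} also shows that $\cK=\{0\}$, so that no layer of
width $\epsilon$ can occur, exactly when $n^+=n_1^++n_1^o$.
\end{remark}

\section{Validity}\label{sec5}

We finally show that \eqref{rbc} is the condition obeyed by the relaxation
limit. Let $\Omega=\R^+\times\R^{d-1}$ and fix $T>0$. As in \cite{ZY2}, the
initial data are in equilibrium and compatible with the boundary data:
\[
 U^\epsilon|_{t=0}=(u_0,0),\qquad B_uu_0(0,\hat x)=b(0,\hat x).
\]
The GKC at $\eta=0$ is the UKC for \eqref{system}. For fixed $\epsilon$ and
square integrable data, the classical theory \cite{BS,GMWZ} thus provides a
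weak solution $U^\epsilon\in C([0,T];L^2(\Omega))$ of \eqref{system} and
\eqref{bc}. We use that theory only for existence.

\subsection{Approximate solution}

Let $\bar u$ solve \eqref{equil} and \eqref{rbc} with initial value $u_0$.
Condition \eqref{rbc} says that $b-B_u\bar u|_{x_1=0}\in B\cN$. Since $B$ is
injective on $\cN=\cK\oplus\cZ$, there are unique boundary values
$\Phi_0|_{y=0}\in\cK$ and $\Phi_1|_{z=0}\in\cZ$ for which \eqref{match}
holds. The first of them determines $\Phi_0$.

Write $\mu_1=P_0\varphi$ and $K=A_{12}^*P_0$. Then \eqref{layers} gives
$\nu_2=S^{-1}K\varphi_z$, and applying $P_0^*$ to \eqref{layers2} gives
\[
 \varphi_t+K^*S^{-1}K\varphi_{zz}
 +\sum_{j=2}^dP_0^*A_{j11}P_0\,\varphi_{x_j}=0.
\]
The matrix $K$ is injective, because the invertible matrix $A_1$ maps
$(P_0\varphi,0)$ to $(0,K\varphi)$. Hence $K^*S^{-1}K<0$, and the equation is
forward parabolic in $z$. We solve it with the boundary value just found and
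zero initial value. Applying $P_1^*$ to \eqref{layers2} and integrating from
$z=\infty$ determines $P_1^*\mu_2$, and we take $P_0^*\mu_2=0$. By
compatibility all three layers vanish at $t=0$, so $U_\epsilon$ and
$U^\epsilon$ have the same initial value.

We make the same regularity hypothesis as \cite[Assumption 5.1]{ZY2}.

\begin{assumption}\label{reg}
$\bar u,\mu_1\in L^2(0,T;H^1(\Omega))$ and
$\Phi_0,\Phi_2\in H^1((0,T)\times\Omega)$.
\end{assumption}

\subsection{Error estimate}

Put $\cD=\partial_t+\sum_{j\ge2}A_j\partial_{x_j}$ and
$\cL=\cD+A_1\partial_{x_1}-Q/\epsilon$. Let $\|\cdot\|_T$ denote the $L^2$
norm on $(0,T)\times\Omega$ or on $(0,T)\times\R^{d-1}$. The next lemma is
Lemma \ref{lem:trace} in the original variables.

\begin{lemma}\label{lem:stab}
Let $W\in C([0,T];L^2(\Omega))$ be a weak solution of
\[
 \cL W=(f,g),\qquad BW|_{x_1=0}=h,\qquad W|_{t=0}=0,
\]
and suppose that $\rho:=\|h\|_T^2+\|f\|_T^2+\epsilon\|g\|_T^2<\infty$. Then
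$\|W(t)\|_{L^2(\Omega)}^2\le C_T\,\rho$ for $0\le t\le T$, with $C_T$
independent of $\epsilon$.
\end{lemma}

\begin{proof}
Extend $W$ and the data by zero to $t<0$, and mollify in $(t,\hat x)$ with a
kernel supported in $t>0$. This preserves the equations and does not increase
$\rho$. The mollified solution is in $H^1$, since $A_1$ is invertible, and it
converges to $W$ in $L^2(\Omega)$ at each time. We may therefore assume
$W\in H^1$. Extend $W$ to $t>T$ by reflection, and define the data there by
$(f,g)=\cL W$ and $h=BW|_{x_1=0}$.

Take $\eta=1/\epsilon$. The map $V\mapsto(\cP V,BV(0))$ is a bijection from
$H^1(\R^+)$ onto $L^2(\R^+)\times\CC^{n^+}$. Indeed, $M$ has no imaginary
eigenvalue, so a Fourier transform in $x$ shows that $\cP$ is onto. The
kernel of $\cP$ consists of the functions $e^{xM}U_0$ with $U_0\in E^S(M)$,
and $B:E^S(M)\to\CC^{n^+}$ is bijective. The map is affine in $(\xi,\omega)$,
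so its inverse is continuous in $(\xi,\omega)$ and holomorphic in $\xi$. The
Fourier--Laplace transforms thus satisfy
\[
 \widehat W|_{x_1=0}
 =\mathcal T(\xi,\omega)(\widehat f,\widehat g,\widehat h)
\]
with $\mathcal T$ holomorphic in $\xi$. By Lemma \ref{lem:trace},
$\mathcal T$ has norm at most $\kappa$ for $\re\xi\ge1$, if the data are
normed by
$(|\widehat h|^2+\|\widehat f\|^2+\epsilon\|\widehat g\|^2)^{1/2}$.

Split the data into their parts in $t<T$ and in $t>T$. By the Paley--Wiener
theorem, the second part contributes nothing to the trace for $t<T$.
Plancherel's theorem on the line $\re\xi=1$, applied to the first part, gives
\[
 \|W|_{x_1=0}\|_T^2\le\kappa^2e^{2T}\rho.
\]
Finally, integrating $2\re(W^*\cL W)$ over $\Omega$ and using Young's
inequality, we get
\[
 \frac d{dt}\|W\|_{L^2}^2\le|A_1|\,\|W|_{x_1=0}\|_{L^2}^2+\|W\|_{L^2}^2
 +\|f\|_{L^2}^2+\frac\epsilon{2s}\|g\|_{L^2}^2,
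\]
where the norms are taken at fixed $t$. Gronwall's inequality gives the
result.
\end{proof}

\begin{theorem}\label{thm:error}
Let the assumptions of Section \ref{sec2} and Assumption \ref{reg} hold. Then
there is a constant $C$ such that
\[
 \|(U^\epsilon-U_\epsilon)(t)\|_{L^2(\Omega)}\le C\epsilon^{1/2}
 \qquad\text{for }0\le t\le T,\quad0<\epsilon\le1.
\]
\end{theorem}

\begin{proof}
The difference $W=U_\epsilon-U^\epsilon$ vanishes at $t=0$. By \eqref{match},
its boundary data are $h=\sqrt\epsilon\,B\Phi_2|_{z=0}$, so
$\|h\|_T^2=O(\epsilon)$. By \eqref{layers},
\[
 \col fg=\cL W=\big[\cD\bar U+A_1\partial_{x_1}\bar U\big]
 +\big[\cD\Phi_1+A_1\partial_z\Phi_2\big]
 +\cD\Phi_0+\sqrt\epsilon\,\cD\Phi_2.
\]
The first $n-r$ components of the two brackets vanish, by \eqref{equil} and
\eqref{layers2}. Their last $r$ components contain no time derivative, so
they are bounded in $L^2$ by Assumption \ref{reg}. The other two terms are
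$O(\sqrt\epsilon)$ in $L^2$; for $\cD\Phi_0$ this follows from
$dx_1=\epsilon\,dy$. Thus $\|f\|_T^2=O(\epsilon)$ and $\|g\|_T^2=O(1)$, and
Lemma \ref{lem:stab} applies with $\rho=O(\epsilon)$.
\end{proof}

The layer terms in \eqref{ansatz} are $O(\epsilon^{1/4})$ in $L^2$. Hence
$U^\epsilon$ converges to $(\bar u,0)$, where $\bar u$ solves \eqref{equil}
with the boundary condition \eqref{rbc}.

\begin{remark}
Equation \eqref{layers2} is written as in \cite{ZY3}. In
\cite[(3.13)]{ZY2}, its right side consists of the first $n-r$ components of
$-\cD\Phi_0$. The coefficients then depend on $\epsilon$, and the norms in
Assumption \ref{reg} are understood to be bounded uniformly. The proof above
covers that choice too: its only effect is to cancel the contribution of
$\cD\Phi_0$ to $f$.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:hersh}]
Along a nonzero solution of $U'=MU$ on $\R$,
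\[
 (U^*A_1U)'=2\eta\,U^*QU-2\re\xi\,|U|^2<0.
\]
An imaginary eigenvalue would give a solution with $U^*A_1U$ constant, so
there is none. Solutions in the stable subspace vanish at $+\infty$, and
those in the unstable subspace vanish at $-\infty$. Hence $U^*A_1U$ is
positive definite on the first subspace and negative definite on the second.
Their dimensions are therefore at most $n^+$ and $n-n^+$. Since the
dimensions add up to $n$, both bounds are attained.

The same argument applies to $M_1$ and the form $w^*\Lambda_1w$. Indeed, by
\eqref{equilode} and \eqref{M1ode}, a nonzero solution of $w'=M_1w$ satisfies
$(w^*\Lambda_1w)'=(u^*A_{11}u)'=-2\re\xi\,|u|^2<0$.
\end{proof}

\end{document}
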